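\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}

\title{Successive vertex orderings of graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A vertex ordering of a graph is \emph{successive} if all of its initial segments induce connected subgraphs. We determine the exponential rate of the probability that a random ordering is successive, for locally homogeneous graphs of large degree in which non-adjacent vertices have few common neighbors, under a mild bound on the diameter. The rate is an explicit integral that involves only the independence polynomial of a vertex neighborhood.

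This gives an asymptotic solution, for every $d$, to the problem of Fang, Huang, Pach, Tardos, and Zuo of counting the weak shellings of the complete and the complete $d$-partite $d$-uniform hypergraphs. For the shellings of these hypergraphs, we find the exponent up to an absolute constant factor.

We also deduce that a random function on the $d$-dimensional cube has only one local maximum with probability $\exp(-(\pi^2/6+o(1))2^d/d)$, and that, as $k\to\infty$, every connected $k$-regular graph with $n$ vertices and diameter $e^{o(k)}$ has $(nk/2)!\,2^{-(1+o(1))n}$ shellings.
\end{abstract}

\section{Introduction}

Write the numbers $1,\dots,n^3$ at random into the cells of an $n\times n\times n$ array. How likely is it that every entry except $1$ sees a smaller entry along one of the three axis-parallel lines through it? For an $n\times n$ array, the probability is exactly $2n/\binom{2n}n$. The three-dimensional question was raised by Fang, Huang, Pach, Tardos, and Zuo~\cite{FHPTZ}. We will see that the answer is
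$$\left(\frac{e^{\pi/(2\sqrt3)}}{3\sqrt3}+o(1)\right)^{n^2}=(0.4766\ldots+o(1))^{n^2}.$$

In the language of graphs, a linear ordering of the vertices of $G=(V,E)$ is \emph{successive} if each of its initial segments induces a connected subgraph. Call a vertex a \emph{local minimum} if it precedes all of its neighbors. Then an ordering is successive precisely when it has a single local minimum. As in~\cite{FHPTZ}, we write $\sigma'(G)$ for the probability that a uniformly random ordering is successive. The successive orderings of the line graph $L(H)$ of a graph $H$ are the \emph{shellings} of $H$. The subject grew out of two exact formulas.

\begin{theorem}[Stanley~\cite{Stanley}; Gao--Peng~\cite{GaoPeng}]\label{old}
We have
$$\sigma'(L(K_n))=\frac{n!}{2\cdot(2n-3)!!},\qquad \sigma'(L(K_{m,n}))=\frac{m+n}{\binom{m+n}m}.$$
\end{theorem}

In these two cases, the whole distribution of the number of local minima is known~\cite{BCCG,Forest}. Fang et al.~\cite{FHPTZ} extended Theorem~\ref{old} to a summation formula for \emph{fully regular} graphs, in which the size of the neighborhood of an independent set depends only on the size of the set. Two product formulas conjectured by them were proved by Ho~\cite{Ho}. For general graphs, Agrawal, Erturk, and Louis~\cite{AEL} expressed $\sigma'(G)$ as an alternating sum over all independent sets, and Arenas, Schild, and Subercaseaux~\cite{ASS} showed that counting successive orderings, or shellings of graphs, is $\#$P-complete.

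The graph behind our opening question is not fully regular, and neither is the hypercube. In this paper, we show that full regularity can be dispensed with if one asks for the exponential rate of $\sigma'(G)$.
\smallskip

Let $N(v)$ be the set of neighbors of $v$, and let $N[v]=N(v)\cup\{v\}$. Put $D=\max_v|N[v]|$, and let $\mu$ be the largest number of common neighbors of two distinct non-adjacent vertices. Let
$$I_v(z)=\sum_{J\subseteq N(v)\ \mathrm{independent}}z^{|J|}$$
be the independence polynomial of the neighborhood of $v$. Asymptotic statements refer to a sequence of graphs, and they are always uniform in $v$.

\begin{definition}
A sequence of graphs is \emph{admissible} with \emph{profile} $A$ if

(a) $D\to\infty$, all degrees are $(1+o(1))D$, and $\mu=o(D)$;

(b) $I_v(z/D)\to A(z)$ for every $z\ge0$;

(c) $A(z)$ is not identically $1+z$.
\end{definition}

Condition (c) only excludes graphs whose neighborhoods are nearly complete. Our main result is the following.

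\begin{theorem}\label{main}
Let $G$ run through an admissible sequence of connected graphs with profile $A$, and suppose that $\mu\log(D\cdot\diam G)=o(D)$. Then
$$\log\sigma'(G)=(1+o(1))\,\frac{|V|}D\int_0^\infty\log\left(1-\frac1{A(z)}\right)dz.$$
\end{theorem}

No symmetry or spectral expansion is assumed. For vertex-transitive graphs, the profile need not be mentioned at all.

\begin{corollary}\label{trans}
Fix $\varepsilon>0$. Let $G$ run through connected vertex-transitive graphs with $D\to\infty$ and $\mu\log(D\cdot\diam G)=o(D)$, whose neighborhoods span at most $(1-\varepsilon)\binom D2$ edges. Then
$$\log\sigma'(G)=(1+o(1))\,|V|\int_0^\infty\log\left(1-\frac1{I_v(z)}\right)dz.$$
\end{corollary}

An ordering of the hyperedges of a $d$-uniform hypergraph is a \emph{weak shelling} if every hyperedge but the first shares $d-1$ vertices with an earlier one. Problem B in~\cite[Section 5]{FHPTZ} asks for the number of weak shellings, and of shellings, of the complete hypergraph $K_n^{(d)}$ and of the complete $d$-partite hypergraph. Set
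$$c_d=\sum_{j=1}^\infty\frac1{(dj-1)dj}.$$
Thus $c_2=\log2$, $c_3=\frac{\log3}2-\frac\pi{6\sqrt3}$, and $d^2c_d\to\pi^2/6$.

\begin{corollary}\label{weak}
{\bf (i)} If $n\to\infty$ and $2\le d\le n/2$, then the number of weak shellings of $K_n^{(d)}$ is
$$\binom nd!\cdot\exp\left(-(1+o(1))\,c_d\binom n{d-1}\right).$$

{\bf (ii)} If $d,n\ge2$ and $d+n\to\infty$, then the number of weak shellings of the complete $d$-partite $d$-uniform hypergraph $K_{n,\dots,n}$ is
$$(n^d)!\cdot\exp\left(-(1+o(1))\,\frac{d\,c_d\,n^d}{n-1}\right).$$
In particular, the hypercube $Q_d$ satisfies $\sigma'(Q_d)=\exp(-(\pi^2/6+o(1))2^d/d)$.
\end{corollary}

The case $d=3$ of (ii) answers the opening question. In evolutionary biology, $\sigma'(Q_d)$ is the probability that a House-of-Cards fitness landscape has a single peak; see~\cite{PK} for this model. Gaussian fluctuations of the number of peaks were established by Baldi, Rinott, and Stein~\cite{BRS}, and Burdzy and Pal~\cite{BP} studied random labelings conditioned to have very few peaks.

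Both probabilities in Theorem~\ref{old} (with $m=n$) decay by a factor of about $2$ per vertex. This has little to do with completeness.

\begin{corollary}\label{regular}
Fix $d\ge2$. Let $H$ be a connected $k$-regular $d$-uniform hypergraph on $n$ vertices, in which any two vertices lie in at most $\ell$ hyperedges. If $k\to\infty$ and $\ell\log(k\cdot\diam H)=o(k)$, then
$$\sigma'(L(H))=e^{-(c_d+o(1))n}.$$
In particular, a connected $k$-regular graph with $n$ vertices and diameter $e^{o(k)}$ has $(nk/2)!\cdot2^{-(1+o(1))n}$ shellings.
\end{corollary}

For the other half of Problem B, we obtain the order of the exponent, but not its constant. A \emph{ridge} is a $(d-1)$-element subset of a hyperedge. The definition of a shelling is recalled in Section~\ref{sec7}.

\begin{theorem}\label{shell}
There is an absolute constant $C_0$ with the following property. Fix $d\ge3$, let $H$ be $K_n^{(d)}$ or the $d$-partite $K_{n,\dots,n}$, and let $R$ be its number of ridges. As $n\to\infty$, the probability that a random ordering of the hyperedges is a shelling lies between $e^{-(C_0+o(1))R}$ and $e^{-(1-1/d+o(1))R}$.
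\end{theorem}

We derive Theorem~\ref{main} from a statement about the whole lower tail of the number $X$ of local minima of a random ordering. For $0\le y<1$, let
$$\varphi_A(y)=\int_0^\infty\log_+\frac{1-y}{1-1/A(z)}\,dz,\qquad\text{where }\log_+=\max(\log,0).$$

\begin{theorem}\label{mgf}
For every admissible sequence with profile $A$ and every fixed $0<y<1$, we have $\log\E\,y^X=-(\varphi_A(y)+o(1))\,|V|/D$.
\end{theorem}

Section~\ref{sec2} describes the neighborhoods in an admissible graph, and Section~\ref{sec3} sets up a change of measure. In Section~\ref{sec4}, we compute the cost of avoiding local minima by a strategy that treats all vertices alike. The main point, proved in Section~\ref{sec5}, is that no inhomogeneous strategy is cheaper. In Section~\ref{sec6}, we pass from few local minima to one. Section~\ref{sec7} contains the applications.

Section~\ref{sec5} uses the idea of removing correlations by conditioning on a small random set, known as pinning or correlation rounding~\cite{Montanari,RT}. Kozma and Samotij~\cite{KS} combined conditioning with relative entropy to study lower tails of subgraph counts. For such lower tails in the critical regime, see the recent work of Jenssen, Perkins, Potukuchi, and Simkin~\cite{JPPS} and of Kwan and Pham~\cite{KP}; the latter also uses conditioning and entropy. We prove the version that we need from scratch.

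Throughout the paper, $\kappa=|V|/D$.

\section{Neighborhoods in admissible graphs}\label{sec2}

A vertex outside a maximal clique is non-adjacent to some vertex of that clique. Consequently,
\begin{equation}\label{clique}
\text{a vertex outside a maximal clique has at most $\mu$ neighbors in it,}
\end{equation}
and two maximal cliques share at most $\mu$ vertices. We show that every neighborhood consists, essentially, of a few large cliques and a sparse remainder. Arguments of this kind are familiar from the theory of strongly regular graphs; cf.~\cite{Metsch}.

\begin{lemma}\label{structure}
For every admissible sequence, there are numbers $\alpha_0\ge0$ and $1>\alpha_1\ge\alpha_2\ge\dots\ge0$ with $\sum_{i\ge0}\alpha_i=1$ such that
$$A(z)=e^{\alpha_0z}\prod_{i\ge1}(1+\alpha_iz).$$
Fix $r$ such that $r=0$, or $r\ge1$ and $\alpha_r>\alpha_{r+1}$. Then there are a family $\cC$ of maximal cliques and sets $B_0(v),\dots,B_r(v)\subseteq N[v]$ with the following properties.

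{\bf (i)} $|B_i(v)|=(\alpha_i+o(1))D$, and the members of $\cC$ containing $v$ are exactly the $r$ sets $B_1(v),\dots,B_r(v)$.

{\bf (ii)} $B_0(v)$ is a subset of $N(v)$ disjoint from these cliques, and $w\in B_0(v)$ if and only if $v\in B_0(w)$. Only $o(D^2)$ edges within $N[v]$ meet $B_0(v)$.

{\bf (iii)} All but $o(D)$ neighbors of $v$ have at least $\beta D$ neighbors outside $N[v]$, where $\beta=(1-\alpha_1)/2$.
\end{lemma}

\begin{proof}
Note that $\mu\ge1$ by (c). Let $\delta\to0$ so slowly that $\mu=o(\delta^2D)$, and call a maximal clique \emph{large} if it has at least $\delta D$ vertices. Any $k$ large cliques cover at least $k\delta D-\binom k2\mu$ vertices. Hence $v$ lies in at most $2/\delta$ of them, and their pairwise intersections have total size $o(D)$. Let $B_0(v)$ be the set of those $w\in N(v)$ for which the edge $vw$ lies in no large clique.

The graph induced by $B_0(v)$ has no clique of size $\delta D$. Suppose that $w$ has $k_w\ge2\delta D$ neighbors in this graph, forming a set $W$. Two vertices of $W$ with at least $2k_w/3$ neighbors in $W$ have more than $\mu$ common neighbors, so they are adjacent. Thus fewer than $k_w/2$ vertices of $W$ are of this kind, and $W$ contains at least $k_w^2/13$ non-adjacent pairs. Each pair is counted for at most $\mu$ vertices $w$. Summing over such $w$, we get $\sum k_w^2\le7\mu D^2$, whence $\sum k_w=O(\mu D/\delta)$. So $B_0(v)$ spans $o(D^2)$ edges. Together with \eqref{clique}, this shows that all but $o(D^2)$ edges within $N[v]$ lie in large cliques through $v$.

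Let $\alpha_1(v)D\ge\alpha_2(v)D\ge\dots$ be the sizes of the maximal cliques through $v$, followed by zeros. Changing one edge within $N(v)$ alters $I_v(z/D)$ by at most $z^2e^z/D^2$. Therefore,
$$I_v(z/D)=e^z\prod_{i:\,\alpha_i(v)\ge\delta}(1+\alpha_i(v)z)e^{-\alpha_i(v)z}+o(1).$$
The factors with $i>k$ contribute $\exp(O(z^2/k))$. So every subsequential limit $(\alpha_i)$ of $(\alpha_i(v))$, for any choice of the vertices $v$, satisfies $\sum_{i\ge1}\alpha_i\le1$ and $A(z)=e^z\prod_{i\ge1}(1+\alpha_iz)e^{-\alpha_iz}$. The zeros of this entire function determine the $\alpha_i$. Hence $\alpha_i(v)\to\alpha_i$ uniformly in $v$, and $\alpha_1<1$ by (c). Put $\alpha_0=1-\sum_{i\ge1}\alpha_i$. If $\delta$ tends to zero slowly enough, then $|B_0(v)|=(\alpha_0+o(1))D$.

Let $\cC$ consist of the maximal cliques with more than $(\alpha_r+\alpha_{r+1})D/2$ vertices, or let $\cC=\emptyset$ if $r=0$. Then (i) and (ii) hold. Finally, all but $o(D)$ neighbors of $v$ lie in at most one large clique through $v$ and meet only $o(D)$ other edges within $N[v]$. This gives (iii).
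\end{proof}

If $C=B_i(v)\in\cC$, we write $\alpha_C=\alpha_i$; this number depends only on $|C|$. Note that $|\cC|=O(\kappa)$. By (iii),
\begin{equation}\label{ball}
\text{every ball of radius 2 has at least $\beta D^2/(2\mu)$ vertices.}
\end{equation}
In particular, $\kappa\to\infty$.

\section{A change of measure}\label{sec3}

Let the vertices \emph{ring} at the times of independent Poisson processes of rate $1/D$. We write $\PP$ and $\E$ for the corresponding probability and expectation. The first rings order $V$ uniformly at random. For $B\subseteq V$, let $\omega_t(B)$ be the number of rings in $B$ strictly before time $t$, let $\xi_B(t)$ be the indicator of $\omega_t(B)=0$, and let $\tau_B$ be the time of the first ring in $B$. Then $X$ counts the rings $(v,t)$ with $\xi_{N[v]}(t)=1$.

For another law $Q$, let $H(Q)=\E_Q\log(dQ/d\PP)$. We will use the entropy inequality
\begin{equation}\label{entropy}
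\E_Qf\le H(Q)+\log\E\,e^f.
\end{equation}

Fix $0<y<1$, put $x=1-y$, and fix a time $T$. Fix $r$ as in Lemma~\ref{structure}, with $\eta:=\sum_{i>r}\alpha_i\le1/2$. We can make $\eta$ as small as we wish. Set
$$A_r(z)=e^{\alpha_0z}\prod_{i=1}^r(1+\alpha_iz),\qquad \xi_{v,i}=\xi_{B_i(v)}.$$
Let $X_{r,T}$ be the number of rings $(v,t)$ with $t\le T$ and $\xi_{v,0}(t)\cdots\xi_{v,r}(t)=1$.
\smallskip

We need some functions of time. Define $s=s(t)$ and $\rho=\rho(t)$ by
$$A_r(s(0))=1/y,\qquad \rho=-\dot s=A_r(s)-1.$$
As $A_r(z)\ge1+z/2$, we have $0<s(t)\le(2/y)e^{-t/2}$. Put $a_0=e^{\alpha_0s}$ and $b_0=e^{\alpha_0(s-t)}$. For $1\le i\le r$, put
$$a_i=1+\alpha_is,\qquad b_i=a_i\exp\left(-\int_0^t\frac{\alpha_i}{a_i}\right),\qquad u_i=b_i-\alpha_is.$$
Then $\dot b_0/b_0=-\alpha_0A_r(s)$ and $\dot b_i/b_i=-\alpha_iA_r(s)/a_i$. These add up to $-A_r'(s)=\dot\rho/\rho$. Comparing the values at $t=0$, we obtain
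\begin{equation}\label{ode}
x\prod_{i=0}^rb_i=\rho,\qquad \prod_{i=0}^ra_i=1+\rho,\qquad \dot u_i=-\alpha_i\left(\frac{b_i}{a_i}(1+\rho)-\rho\right).
\end{equation}
Since $b_j\le a_j$ for all $j$, we have $\dot u_i<0$. Moreover, $u_i(0)=1$ and $u_i(t)\to0$, so $0<u_i\le1$. Let
$$\varphi_{r,T}=\int_0^T\rho\log\frac{x(1+\rho)}\rho\,dt=\int_{s(T)}^\infty\log_+\frac x{1-1/A_r(z)}\,dz.$$
By dominated convergence,
\begin{equation}\label{limit}
\varphi_{r,T}\to\varphi_A(y)\qquad\text{as }T\to\infty\text{ and }\eta\to0,\text{ in any order.}
\end{equation}

Next, let $\tau$ be a random time with $\Pr(\tau>t)=u(t)$. We may realize it as $\tau=\inf\{t:u(t)\le U\}$, where $U$ is uniform on $(0,1)$. Then $\tau\le t$ if and only if $U\ge u(t)$. In particular, $U\ge u(\tau)$, with equality if $u$ is continuous and $u(0)=1$. For $\alpha>0$ and $T\le\infty$, Fubini's theorem gives
\begin{equation}\label{fubini}
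\begin{split}
\E\left[\mathbf 1_{\tau\le T}\log\frac{U+\alpha s(\tau)}{U+\alpha s(T)}\right]
&=\E\int_0^T\frac{\alpha\rho(t)\mathbf 1_{U\ge u(t)}}{U+\alpha s(t)}\,dt\\
&=\alpha\int_0^T\rho\log\frac{1+\alpha s}{u+\alpha s}\,dt.
\end{split}
\end{equation}

Finally, suppose that every $C\in\cC$ is given a bounded function $\theta_C(t)\ge0$, vanishing for $t>T$. For $t\le T$, define
\begin{equation}\label{rate}
\begin{split}
\lambda_v&=a_0\,y^{\xi_{v,0}\cdots\xi_{v,r}}\prod_{C\ni v}e^{\theta_C\xi_C}\\
&=a_0\Big(\prod_{C\ni v}(1-\xi_C+e^{\theta_C}\xi_C)-x\,\xi_{v,0}\prod_{C\ni v}e^{\theta_C}\xi_C\Big),
\end{split}
\end{equation}
where $C$ runs over $\cC$. Consider the process in which $v$ rings at rate $\lambda_v(t)/D$ until time $T$, and at rate $1/D$ afterwards. The rates are bounded, positive, and determined by the past. By the change of intensity formula~\cite[Chapter VI]{Bremaud}, this process has density $e^{\cL}$ with respect to $\PP$, where
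$$\cL=\sum_{(v,t)}\log\lambda_v(t)-\frac1D\sum_v\int_0^T(\lambda_v-1)\,dt,$$
and the first sum is over the rings up to time $T$. Thus,
\begin{equation}\label{girsanov}
X_{r,T}\log y-\cL=\frac1D\sum_v\int_0^T(\lambda_v-1)\,dt-\alpha_0\sum_{(v,t)}s(t)-\sum_{C\in\cC}\theta_C(\tau_C).
\end{equation}
Both bounds in Theorem~\ref{mgf} come from this identity, with different choices of the $\theta_C$.

\section{The homogeneous strategy\\--Proof of the lower bound in Theorem~\ref{mgf}}\label{sec4}

For $C=B_i(v)$ and $t\le T$, take $\theta_C=\log(b_i/u_i)=\log(1+\alpha_is/u_i)$. This function depends only on $\alpha_C$. Let $Q$ be the law with density $e^{\cL}$, so that $H(Q)=\E_Q\cL$.

\begin{lemma}\label{chaos}
Uniformly in $v$, $t\le T$, and $J\subseteq\{0,\dots,r\}$, we have
$$\E_Q\prod_{i\in J}\xi_{v,i}=\prod_{i\in J}\E_Q\xi_{v,i}+o(1),\qquad \E_Q\xi_{v,0}=e^{-\E_Q\omega_t(B_0(v))}+o(1).$$
\end{lemma}

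\begin{proof}
Let $B,B'\subseteq N[v]$ be disjoint, and suppose that only $o(D^2)$ edges join $B$ to $N[v]\setminus B$. We claim that $\Cov_Q(\xi_B(t),\xi_{B'}(t))=o(1)$.

The set of vertices that have rung is a Markov chain. A vertex $w$ joins it at a rate that depends only on the time and the state of $N[w]$, and is at most $\Lambda/D$ for a constant $\Lambda$. Let $P$ be the symmetric matrix with entries $1/D$ at equal or adjacent pairs and $0$ elsewhere. Couple two copies of the chain, started from states that differ only at $w$, so that they jump together whenever possible. A discrepancy at $w'$ is created at rate at most $\Lambda/D$, and only if $N[w']$ already contains one. So adding $w$ to the state at any moment changes the conditional expectation of $\xi_B(t)$ by at most $(e^{\Lambda TP}\mathbf 1_B)(w)$. The same holds for $B'$. The covariance is the expected sum of the products of the jumps of these two martingales. Hence,
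$$|\Cov_Q(\xi_B(t),\xi_{B'}(t))|\le\frac{\Lambda T}D\,\langle\mathbf 1_{B'},e^{2\Lambda TP}\mathbf 1_B\rangle=\Lambda T\sum_{k\ge1}\frac{(2\Lambda T)^k}{k!}\cdot\frac{W_k}{D^{k+1}},$$
where $W_k$ is the number of $k$-step walks from $B'$ to $B$, with pauses allowed.

Some step of such a walk enters $B$ from the outside. If it comes from $N[v]$, it uses one of $o(D^2)$ edges. Otherwise, given its starting point, there are at most $\mu$ choices for it. So $W_k/D^{k+1}\le k\cdot o(1)$, uniformly in $k$, and the claim follows.

We can make the sets $B_i(v)$ disjoint by deleting $O(\mu)$ vertices, which changes the $\xi_{v,i}$ with probability $o(1)$. By \eqref{clique} and Lemma~\ref{structure}(ii), the claim allows us to split off one factor at a time. This proves the first formula.

For the second, divide $B_0(v)$ into $m$ nearly equal parts, with $m$ fixed. The claim applies to each part $B$. As the rates are bounded, we have $\E_Q\omega_t(B)=O(1/m)$ and $\E_Q\xi_B=1-\E_Q\omega_t(B)+O(1/m^2)$. Multiply these estimates and let $m\to\infty$.
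\end{proof}

Let $\Delta(t)$ be the largest of the numbers $|\E_Q\xi_{v,i}(t)-u_i(t)|$ and $|\E_Q\omega_t(B_0(v))-\alpha_0t|$, over $v\in V$ and $1\le i\le r$. Note that $1-u_i+b_i=a_i$. By Lemma~\ref{chaos}, \eqref{rate}, and \eqref{ode},
$$\E_Q\lambda_v=1+O(\Delta)+o(1),\qquad \E_Q[\xi_{v,i}\lambda_v]=-\dot u_i/\alpha_i+O(\Delta)+o(1).$$
On the other hand,
$$\frac d{dt}\E_Q\xi_C=-\frac1D\sum_{w\in C}\E_Q[\xi_C\lambda_w],\qquad \frac d{dt}\E_Q\omega_t(B_0(v))=\frac1D\sum_{w\in B_0(v)}\E_Q\lambda_w.$$
Hence $\Delta(t)\le O(\int_0^t\Delta)+o(1)$, and Gronwall's inequality yields $\Delta=o(1)$ on $[0,T]$.

Now take expectations on the right-hand side of \eqref{girsanov}. The first term gives $o(\kappa)$. Up to $o(\kappa)$, the expectation of $\alpha_0\sum s(t)$ is at most
$$\kappa\alpha_0\int_0^\infty s\,dt=\kappa\alpha_0\int_0^\infty t\rho\,dt=\kappa\int_0^\infty\rho\log\frac{a_0}{b_0}\,dt.$$
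For $C=B_i(v)$, the survival function of $\tau_C$ tends to $u_i$ on $[0,T]$. So \eqref{fubini}, with $T=\infty$, gives $\E_Q\theta_C(\tau_C)\le\alpha_i\int_0^\infty\rho\log(a_i/b_i)\,dt+o(1)$. Here $\alpha_i=|C|/D+o(1)$. Summing over $C$ and using \eqref{ode}, we obtain
$$\E_QX_{r,T}\log y-H(Q)\ge-\kappa\int_0^\infty\rho\sum_{i=0}^r\log\frac{a_i}{b_i}\,dt-o(\kappa)=-(\varphi_{r,\infty}+o(1))\kappa.$$

Every local minimum that rings before time $T$ is counted in $X_{r,T}$. The expected number of later ones is
$$\sum_v\frac{\E_Q\xi_{N[v]}(T)}{|N[v]|}\le\Big(e^{-\alpha_0T}\prod_{i=1}^ru_i(T)+o(1)\Big)\kappa.$$
By \eqref{entropy}, $\log\E\,y^X\ge\E_QX\log y-H(Q)$. Letting $T\to\infty$ and then $\eta\to0$, we conclude that $\log\E\,y^X\ge-(\varphi_A(y)+o(1))\kappa$.\qed

\section{No strategy is cheaper\\--Proof of the upper bound in Theorem~\ref{mgf}}\label{sec5}

In this section, $Q$ is the law with density $y^X/\E\,y^X$. Thus,
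\begin{equation}\label{gibbs}
\log\E\,y^X=\E_QX\log y-H(Q).
\end{equation}
By Jensen's inequality, $H(Q)\le-\log\E\,y^X\le\log(1/y)\,\E X=O(\kappa)$. Then \eqref{entropy} gives $\E_Q\omega_T(V)=O(\kappa)$.

A \emph{$p$-sample} is a random subset of $V$ containing each vertex with probability $p$, independently of the other vertices and of the rings. From now on, expectations include the choice of the samples. Our first lemma says that observing a small sample makes the parts of a typical neighborhood almost independent.

\begin{lemma}\label{pin}
Let $0<\varepsilon<1$. If $D$ is large enough, there is $p\le\varepsilon$ with the following property. Let $S$ be a $p$-sample, and let $\cF$ be the $\sigma$-field generated by $S$ and the rings in $S$. Then, for every $J\subseteq\{0,\dots,r\}$,
$$\frac1{|V|}\sum_v\int_0^T\E_Q\Big|\E_Q\Big[\prod_{i\in J}\xi_{v,i}\,\Big|\,\cF\Big]-\prod_{i\in J}\E_Q[\xi_{v,i}\mid\cF]\Big|\,dt\le\varepsilon.$$
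\end{lemma}

\begin{proof}
We may assume that $r\ge1$. Fix a large integer $k$, and take independent $q$-samples $S_1,\dots,S_k$ with $q=\varepsilon/k$. Let $\cF_j$ be generated by $S_1,\dots,S_j$ and the rings in these sets. Write $\mathbf E$ for $\E_Q$ combined with averaging over a uniform $t\in[0,T]$ and over a clique $C\in\cC$ chosen with probability $|C|/(r|V|)$.

The martingale $m_j=\E_Q[\xi_C(t)\mid\cF_j]$ satisfies $\sum_j\mathbf E(m_{j+1}-m_j)^2\le1$. So there is $0\le j<k$ with $\mathbf E|m_{j+1}-m_j|\le k^{-1/2}$. Put $S=S_1\cup\dots\cup S_j$. For functions of the rings, conditioning on $\cF$ is the same as conditioning on $\cF_j$.

There is a bounded function $\psi$, depending only on $k$ and $q$, such that
\begin{equation}\label{psi}
|\E\,\psi(\mathrm{Bin}(n,q))-\mathbf 1_{n=0}|\le1/k\qquad\text{for all }n\ge0.
\end{equation}
Indeed, the functions $\psi(i)=\zeta^i$ with $0<\zeta<1$ produce all sequences $(z^n)_{n\ge0}$ with $1-q<z<1$. A summable sequence orthogonal to all of these is zero. By the Hahn--Banach theorem, their linear span is uniformly dense among the sequences tending to zero.

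Suppose that we are given sets $W_{C,v}\subseteq N(v)\setminus C$ for all $v\in C\in\cC$. Let $\epsilon_v$ be the sign of $\Cov_Q(\xi_C,\xi_{W_{C,v}}\mid\cF_j)$. Let $n_v$ be the number of vertices of $W_{C,v}\cap S_{j+1}$ that ring before time $t$, and put
$$h=\frac1{|C|}\sum_{v\in C}\epsilon_v\xi_{W_{C,v}},\qquad \hat h=\frac1{|C|}\sum_{v\in C}\epsilon_v\psi(n_v).$$
Condition on everything except $S_{j+1}$. By \eqref{psi}, the mean of $\hat h$ is within $1/k$ of $h$. The variables $n_v$ and $n_{v'}$ are independent, unless some vertex of $W_{C,v}\cap W_{C,v'}$ has rung. By \eqref{clique}, there are at most $\mu\sum_{v\in C}\omega_t(N(v))$ such pairs $(v,v')$. So the $\mathbf E$-average of the conditional variance of $\hat h$ is $O(\mu\,\E_Q\omega_T(V)/|V|)=o(1)$.

Let $h'$ be the point of $[-1,1]$ nearest to $\hat h$. It is $\cF_{j+1}$-measurable, and $\mathbf E|h-h'|\le1/k+o(1)$. Therefore,
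\begin{align*}
\mathbf E\,\frac1{|C|}\sum_{v\in C}|\Cov_Q(\xi_C,\xi_{W_{C,v}}\mid\cF_j)|&=\mathbf E[(\xi_C-m_j)h]\\
&\le\mathbf E|h-h'|+\mathbf E[(m_{j+1}-m_j)h']\\
&\le2k^{-1/2}+o(1).
\end{align*}

For $C=B_i(v)$, take $W_{C,v}=\bigcup_{l\in J,\,l<i}B_l(v)\setminus C$. The removal of $C$ costs only $o(1)$ on average, because each ring lies in two of the sets $B_1(v),\dots,B_r(v)$ for at most $r^2\mu$ vertices $v$. Splitting off the factors one by one, from the largest index down, we bound the expression in the lemma by $2rTk^{-1/2}+o(1)$. For large $k$, this is less than $\varepsilon$.
\end{proof}

Fix $S$ and $\cF$ as in Lemma~\ref{pin}. Implied constants below do not depend on $\varepsilon$. For $g,\rho>0$ and any $L$, we have
\begin{equation}\label{legendre}
ge^{-L}+\rho L\ge\rho+\rho\log(g/\rho).
\end{equation}
The next lemma says that the number of rings in $B_0(v)$ obeys this inequality on average, as it would if it were a Poisson variable with mean $L$.

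\begin{lemma}\label{dust}
Let $t\le T$, and let $g_v$ be $\cF$-measurable variables lying between two positive constants. Then, uniformly in $t$,
$$f=\frac1D\sum_v\Big(g_v\xi_{v,0}(t)+\rho\,\omega_t(B_0(v))-\rho-\rho\log\frac{g_v}\rho\Big)$$
satisfies $\E_Qf\ge-O(\varepsilon\kappa)-o(\kappa)$.
\end{lemma}

\begin{proof}
Define $f'$ in the same way as $f$, with $B_v=B_0(v)\setminus S$ in place of $B_0(v)$. Then $f\ge f'-O(\omega_t(S))$, and $\E_Q\omega_t(S)=O(\varepsilon\kappa)$. It is enough to show that, for every fixed $K>0$,
\begin{equation}\label{super}
\log\E[e^{-Kf'}\mid\cF]\le o(\kappa),
\end{equation}
uniformly in the conditioning. Indeed, \eqref{entropy} then gives $\E_Qf'\ge-(H(Q)+o(\kappa))/K$, and $K$ is arbitrary.

Condition on $\cF$, and let $\nu$ be the law of the remaining rings whose density with respect to the Poisson law is proportional to $e^{-Kf'}$. Since relative entropy is non-negative, the left-hand side of \eqref{super} is at most $-K\E_\nu f'$. We show that each summand of $Df'$ has $\nu$-expectation at least $-o(1)$.

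Fix $v$, and condition also on all rings except those in $B_v$ before time $t$. Let the latter occur at $w_1,\dots,w_m$. Use the identity $\mathbf 1_{n=0}=1-n+(n-1)_+$ and the bound $(n-1)_+\le\binom n2$ in every summand of $f'$. We get
$$Kf'=\mathrm{const}+\sum_i\ell(w_i)+Z,\qquad 0\le Z\le\frac{O(1)}D\sum_{i<j}|N(w_i)\cap N(w_j)|,$$
where $\ell$ is a bounded function. Thus the conditional law under $\nu$ has density $e^{-Z}/\E'e^{-Z}\ge e^{-Z}$ with respect to the Poisson process with rates $e^{-\ell(w)}/D$, whose expectation we denote by $\E'$. By Lemma~\ref{structure}(ii) and the definition of $\mu$,
$$\E'Z=O(D^{-3})\sum_{w,w'\in B_0(v)}|N(w)\cap N(w')|=o(1).$$
The variable $F=g_v\mathbf 1_{m=0}+\rho m$ is non-negative, and $\E'F^2=O(1)$. As $(1-e^{-Z})^2\le Z$, its conditional expectation under $\nu$ is at least
$$\E'[Fe^{-Z}]\ge\E'F-(\E'F^2\cdot\E'Z)^{1/2}=g_ve^{-L}+\rho L-o(1),$$
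where $L=\E'm$. Now \eqref{legendre} completes the proof.
\end{proof}

We now choose the functions $\theta_C$ in response to the observed sample. Fix a small $\gamma>0$, and put
$$u_C(t)=Q(\tau_C>t\mid\cF),\qquad \theta_C=\log\Big(1+\frac{\alpha_Cs}{u_C+\gamma}\Big),\qquad g_v=xa_0\prod_{C\ni v}(u_C+\alpha_Cs)$$
for $t\le T$. We know nothing about the functions $u_C$. The point of this choice is that they will cancel.

Let $\cL'$ be obtained from $\cL$ by omitting the terms with $v\in S$. Under $\PP$, given $\cF$, the rings outside $S$ still form a Poisson process, and $e^{\cL'}$ is a probability density with respect to it. So $\E\,e^{\cL'}=1$. As $\cL-\cL'=O(\omega_T(S)+|S|/D)$, inequality \eqref{entropy} yields
\begin{equation}\label{e0}
\E_Q\cL\le H(Q)+O(\varepsilon\kappa).
\end{equation}

We estimate the three terms in \eqref{girsanov}. By Lemma~\ref{pin} and \eqref{rate}, up to an average error of $O(\varepsilon)$, the conditional expectation $\E_Q[\lambda_v\mid\cF]$ equals
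$$a_0\Big(\prod_{C\ni v}(1-u_C+z_C)-x\,\E_Q[\xi_{v,0}\mid\cF]\prod_{C\ni v}z_C\Big),\qquad z_C=e^{\theta_C}u_C.$$
This is a polynomial in the $z_C$ with non-negative coefficients, and $z_C\le u_C+\alpha_Cs$. So it is at most $A_r(s)-g_v\E_Q[\xi_{v,0}\mid\cF]$. Hence,
\begin{equation}\label{e1}
\E_Q\frac1D\sum_v\int_0^T(\lambda_v-1)\,dt\le\E_Q\frac1D\sum_v\int_0^T(\rho-g_v\xi_{v,0})\,dt+O(\varepsilon\kappa).
\end{equation}
Since $s(t)\ge\int_t^T\rho$, and every vertex lies in $(\alpha_0+o(1))D$ sets $B_0(v)$, we have
\begin{equation}\label{e2}
\E_Q\,\alpha_0\sum_{(v,t)}s(t)\ge\E_Q\frac1D\sum_v\int_0^T\rho\,\omega_t(B_0(v))\,dt-o(\kappa).
\end{equation}
Finally, apply \eqref{fubini} to the conditional law of $\tau_C$. If $\tau_C\le T$, then $U\ge u_C(\tau_C)$ implies
$$\theta_C(\tau_C)\ge\log\frac{U+\alpha_Cs(\tau_C)}{U+\alpha_Cs(T)}-\log\Big(1+\frac\gamma U\Big).$$
Put $\gamma'=\int_0^1\log(1+\gamma/U)\,dU$, which tends to $0$ with $\gamma$. Summing over $C$, and using $\alpha_C=|C|/D+o(1)$, we get
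\begin{equation}\label{e3}
\E_Q\sum_C\theta_C(\tau_C)\ge\E_Q\frac1D\sum_v\int_0^T\rho\log\frac{x(1+\rho)}{g_v}\,dt-\gamma'|\cC|-o(\kappa).
\end{equation}

Substitute \eqref{e0}--\eqref{e3} into \eqref{girsanov}. With $f$ as in Lemma~\ref{dust}, the result is
$$\E_QX_{r,T}\log y-H(Q)\le-\kappa\varphi_{r,T}-\int_0^T\E_Qf\,dt+\gamma'|\cC|+O(\varepsilon\kappa)+o(\kappa).$$
Apply Lemma~\ref{dust}, and let first $\varepsilon\to0$ and then $\gamma\to0$. We arrive at
\begin{equation}\label{upper}
\E_QX_{r,T}\log y-H(Q)\le-(\varphi_{r,T}+o(1))\kappa.
\end{equation}

It remains to compare $X_{r,T}$ with $X$. We have $X_{r,T}\le X+Y$, where $Y$ counts the rings $(v,t)$ with $t\le T$ that are preceded by a ring in $N[v]\setminus\bigcup_iB_i(v)$. Every vertex belongs to at most $(\eta+o(1))D$ of these sets. Fix $K>0$ and put $L=Te^{K+1}$. Given that $\omega_T(V)=n\le L\kappa$, the ringing vertices are independent and uniform, and each is counted in $Y$ with conditional probability at most $(\eta+o(1))L$. Hence,
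$$\E\,e^{KY}\le\exp\big((\eta+o(1))L^2e^K\kappa\big)+\E\,e^{(K+1)\omega_T(V)-L\kappa},$$
and the last term is at most $1$. By \eqref{entropy},
$$\E_QY\le\big(H(Q)+(\eta+o(1))L^2e^K\kappa+1\big)/K.$$
Choose $T$ large, then $K$ large, and then $\eta$ small. Combining the last bound with \eqref{gibbs}, \eqref{upper}, and \eqref{limit}, we obtain $\log\E\,y^X\le-(\varphi_A(y)+o(1))\kappa$. This proves Theorem~\ref{mgf}.\qed

\section{Merging the local minima\\--Proof of Theorem~\ref{main}}\label{sec6}

Put $c=\varphi_A(0)$. By Lemma~\ref{structure}, $A(z)\ge1+z+az^2$ for some $a>0$, so $c$ is finite. Also, $\varphi_A(y)$ increases to $c$ as $y\downarrow0$. Since $\sigma'(G)\le y^{-1}\E\,y^X$ and $\kappa\to\infty$, Theorem~\ref{mgf} gives $\log\sigma'(G)\le-(c+o(1))\kappa$.

For the opposite inequality, write $q(m)=\PP(X\le m)$, so that $q(1)=\sigma'(G)>0$. Fix $0<\varepsilon<1$ and put $m_0=\lfloor\varepsilon\kappa\rfloor$. We have $\E\,y^X\le q(m_0)+y^{\varepsilon\kappa}$. Taking $y$ with $\varepsilon\log(1/y)>c+1$, we get
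\begin{equation}\label{few}
q(m_0)\ge e^{-(c+o(1))\kappa}.
\end{equation}

Generate the random ordering by the first occurrences in an infinite word of independent uniform letters from $V$. Let $M$ be its set of local minima. Prefixing a letter $v$ replaces $M$ by $(M\setminus N[v])\cup\{v\}$. Prefixing a fixed number of random letters does not change the distribution of $M$. Put $m_1=\mu|V|/D^2$. Then $m_1=o(\kappa)$, and $m_1\ge\beta/2$ by \eqref{ball}.

\begin{lemma}\label{merge}
There is a constant $K$, depending only on $\beta$, such that the following holds for large $D$. If $Km_1\le m\le\kappa$, then $q(m-j)>\vartheta_m^j\,q(m)$ for some $j\ge1$, where $\vartheta_m=(m/(K\kappa))^4$.
\end{lemma}

\begin{proof}
Let $K$ be large, and suppose that $q(m-j)\le\vartheta_m^j\,q(m)$ for all $j\ge1$. Call a set $M$ of size $m$ \emph{crowded} if $N[M]=\bigcup_{v\in M}N[v]$ has fewer than $mD/2$ vertices, and \emph{spread} otherwise.

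If $M$ is crowded, then $\sum_w(|N[w]\cap M|-1)_+\ge mD/3$. Prefixing one random letter, we see that
$$\frac m{3\kappa}\,\PP(M\text{ is crowded})\le\E(m-X)_+=\sum_{j\ge1}q(m-j)\le2\vartheta_m\,q(m).$$
So $M$ is crowded with probability at most $q(m)/4$.

Now let $M$ be spread. Assign to each $w\in N[M]\setminus M$ an adjacent \emph{owner} $\bar w\in M$. Keep $w$ only if it has at least $\beta D$ neighbors outside $N[\bar w]$. By Lemma~\ref{structure}(iii), at least $mD/3$ vertices are kept. Put $j=\lfloor m/20\rfloor\ge m/40$. We successively choose paths $w_iz_iw_i'$, for $i=1,\dots,j$, such that $w_i$ and $w_i'$ are kept vertices outside $N[z_1]\cup\dots\cup N[z_{i-1}]$, and all $2j$ owners are distinct.

At each stage, at least $mD/3-3jD\ge mD/6$ vertices $w$ are still available. So the number $\Pi$ of pairs $(w,z)$ with $w$ available and $z\in N(w)\setminus N[\bar w]$ is at least $\beta mD^2/6\ge2\mu|V|$. By the Cauchy--Schwarz inequality, at least $\Pi^2/|V|$ triples $(w,z,w')$ consist of two such pairs. At most $\mu\Pi$ of them have $\bar w=\bar w'$, because then $w'$ is a common neighbor of $z$ and $\bar w$. This leaves at least $\beta^2m^2D^4/(72|V|)$ choices for each path.

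Form a word of length $3j$ from $z_1\cdots z_j$, followed by the $w_i$ in any order, followed by the $w_i'$ in any order. The word determines the paths. Indeed, $w_1$ and $w_1'$ are the only neighbors of $z_1$ in the last two blocks. After their removal, the same is true of $w_2$, $w_2'$, and $z_2$, and so on. Hence a random word of length $3j$ has this form with probability at least
$$(j!)^2\left(\frac{\beta^2m^2D^4}{72|V|^4}\right)^j\ge\big(\beta'(m/\kappa)^4\big)^j,$$
where $\beta'>0$ depends only on $\beta$. Prefixing such a word removes at least $2j$ local minima and creates at most $j$. Therefore,
$$\PP(M\text{ is spread})\le\frac{q(m-j)}{(\beta'(m/\kappa)^4)^j}\le\frac{q(m)}{(\beta'K^4)^j}\le\frac{q(m)}4.$$
We also have $q(m-1)\le q(m)/4$. Adding up, $q(m)\le3q(m)/4$, a contradiction.
\end{proof}

Apply the lemma repeatedly, starting from $m_0$. Since $\vartheta_m$ increases with $m$ and is less than $1$, we reach some $m<Km_1$ with
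\begin{equation}\label{fewer}
q(m)\ge q(m_0)\prod_{i=1}^{m_0}\vartheta_i\ge q(m_0)\,e^{-4\varepsilon\kappa\log(eK/\varepsilon)}.
\end{equation}

The remaining minima can be joined by a tree. Let $U$ be a maximal set of vertices at pairwise distance at least $5$. By \eqref{ball}, $|U|\le2m_1/\beta$, and every vertex is within distance $4$ of $U$. Join two elements of $U$ if their distance is at most $9$. The resulting graph on $U$ is connected and has diameter at most $\diam G$. Take a breadth-first spanning tree of it, and replace its edges by shortest paths in $G$. Given $M$ with $|M|\le m$, attach its elements to $U$ by shortest paths, and take a breadth-first spanning tree of the union. This is a rooted tree containing $M$, of depth at most $13\diam G$, with $\ell\le\ell_0:=\lceil(18/\beta+4K)m_1\rceil$ vertices.

By the hook length formula for trees~\cite{Knuth}, there are $\ell!/\prod_vh_v$ ways to list its vertices with parents before children. Here $h_v$ is the number of descendants of $v$, including $v$. Since $\sum_vh_v\le14\ell\diam G$, a random word of length $\ell$ is such a list with probability at least
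$$\left(\frac\ell{14e|V|\diam G}\right)^\ell\ge\left(\frac{\ell_0}{14e|V|\diam G}\right)^{\ell_0}\ge(14eD^2\diam G)^{-\ell_0}=e^{-o(\kappa)}.$$
We used $|V|/D^2\le\ell_0\le|V|$ and the hypothesis $\mu\log(D\cdot\diam G)=o(D)$. After such a word is prefixed, the root is the only local minimum. Summing over $\ell$, we get $\ell_0\,q(1)\ge e^{-o(\kappa)}q(m)$. Together with \eqref{few} and \eqref{fewer}, this gives
$$\log\sigma'(G)\ge-\big(c+4\varepsilon\log(eK/\varepsilon)+o(1)\big)\kappa.$$
Letting $\varepsilon\to0$ proves Theorem~\ref{main}.\qed

\section{Weak shellings and shellings\\--Proofs of the corollaries and of Theorem~\ref{shell}}\label{sec7}

\begin{proof}[Proof of Corollary~\ref{trans}]
The coefficient of $z^k$ in $I_v(z/D)$ lies between $0$ and $1/k!$. So every subsequence has a further subsequence along which $I_v(z/D)$ converges. For large $D$, we have $I_v(z/D)\ge1+z/2+\varepsilon z^2/4$. Thus the subsequence is admissible, and the claim follows from Theorem~\ref{main} by dominated convergence.
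\end{proof}

Expanding the logarithm, we find that
\begin{equation}\label{integrals}
\varphi_{(1+z/d)^d}(0)=\sum_{j\ge1}\frac d{j(dj-1)}=d^2c_d,\qquad \varphi_{e^z}(0)=\sum_{j\ge1}\frac1{j^2}=\frac{\pi^2}6.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{weak}]
(i) The weak shellings are the successive orderings of the Johnson graph $J(n,d)$. It has degree $d(n-d)$, diameter $d$, $\mu=4$, and $I_v(z)=\sum_k\binom dk\binom{n-d}kk!\,z^k$. Passing to a subsequence, we may assume that $d$ is constant or tends to infinity. The profile is $(1+z/d)^d$ in the first case and $e^z$ in the second. In both cases, $\kappa=(1+o(1))\binom n{d-1}/d^2$. Apply Theorem~\ref{main} and \eqref{integrals}.

(ii) The relevant graph is the Hamming graph on $\{1,\dots,n\}^d$. It has degree $d(n-1)$, diameter $d$, $\mu=2$, and $I_v(z)=(1+(n-1)z)^d$. Apply Corollary~\ref{trans} and \eqref{integrals}.
\end{proof}

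\begin{proof}[Proof of Corollary~\ref{regular}]
In $L(H)$, we have $\mu\le d^2\ell$, $D=(1+o(1))dk$, and $\kappa=(1+o(1))n/d^2$. The diameter is at most $\diam H+1$. Every neighborhood can be turned into a disjoint union of $d$ cliques of size $(1+o(1))k$ by changing $O(k\ell)$ edges. So the profile is $(1+z/d)^d$, and Theorem~\ref{main} applies.
\end{proof}

When hyperedges are listed one by one, call a set \emph{covered} if it is contained in a hyperedge listed earlier. The list is a \emph{shelling} if, at the arrival of each hyperedge $E$, every covered subset of $E$ lies in a covered ridge of $E$. This condition holds if $E$ has at most one uncovered ridge. It fails if $E$ has two uncovered ridges whose intersection is covered.

\begin{proof}[Proof of Theorem~\ref{shell}]
Draw independent uniform hyperedges, and list their first occurrences. Note that $R=\Theta(n^{d-1})$.

For the upper bound, call a draw \emph{productive} if it covers a new ridge. In a shelling, a draw that covers two new ridges also covers a new $(d-2)$-set. So there are at most $t=O(n^{d-2})$ such draws, and at most $k+dt$ ridges are covered before the $k$th productive draw.

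Put $R'=\lfloor(1-1/d)R\rfloor$. All ridges lie in the same number of hyperedges. So if $j$ ridges are covered, the proportion of hyperedges with at least $d-1$ covered ridges is at most $j/R'$. Discarding those with $d$ covered ridges can only decrease this proportion. Thus the next productive draw covers just one new ridge with probability at most $j/R'$. Summing over the positions of the exceptional draws, we bound the probability of a shelling by
$$(R+1)^{2t}\prod_{k=1}^{R'-dt}\frac{k+dt}{R'}=e^{-R'+o(R)}.$$

For the lower bound, label the vertices (of each class, in the partite case) by $1,\dots,n$. Begin with the hyperedges containing $\{1,2\}$ in the complete case, and with those having at least two labels equal to $1$ in the partite case. In lexicographic order they form a shelling, since lowering a label always produces an earlier member of the family. They cover all ridges containing the label $1$. There are $O(n^{d-2})$ of them, so this beginning has probability $e^{-o(R)}$.

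Let $p_iR$ be the number of ridges whose least label lies in $(2^i,2^{i+1}]$. In phase $i=0,1,\dots$, we take these ridges in any order, and extend each to a hyperedge by adding any vertex with label at most $2^i$ (from the missing class, in the partite case). The other ridges of this hyperedge contain the added vertex, so they are already covered. After the last phase, all ridges are covered, and every continuation is a shelling.

There are at most $Rn/d$ hyperedges. With $\zeta_i=2^id/n$, the draws follow this plan with conditional probability at least
$$\prod_i(p_iR)!\left(\frac{\zeta_i}R\right)^{p_iR}\ge\exp\Big(R\sum_ip_i\log\frac{p_i\zeta_i}e\Big).$$
We have $p_i\le\zeta_i$ and $p_i\le(1-2^i/n)^{d-1}\le e^{-\zeta_i/2}$. Therefore,
$$\sum_ip_i\log\frac e{p_i\zeta_i}\le1+2\sum_ip_i\log\frac1{p_i}\le1+2\sum_i\min(\zeta_i,e^{-\zeta_i/2})^{1/2}.$$
The $\zeta_i$ form a geometric progression with ratio $2$, so the last sum is bounded by an absolute constant.
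\end{proof}

\section{Comments and open problems}

\noindent{\bf A.} Some bound on $\mu$ and some bound on the diameter are both needed in Theorem~\ref{main}. The neighborhoods in $K_{n,n}$ are independent, but $\sigma'(K_{n,n})\to1/2$, while the formula would give $e^{-\pi^2/3}$. The Cartesian products of $Q_d$ with a path on $m$ vertices are admissible as $d\to\infty$. A successive ordering must reach the $m$ copies of $Q_d$ in a successive order, so $\sigma'\le2^{m-1}/m!$. This is far below the value given by the formula if $\log m$ is much larger than $2^d/d$.
\smallskip

\noindent{\bf B.} Corollary~\ref{trans} also counts the weak shellings of complete $d$-partite hypergraphs with unequal classes. For class sizes $n_1,\dots,n_d\ge2$, we have $I_v(z)=\prod_i(1+(n_i-1)z)$. The corollary applies whenever $\sum_i(n_i-1)\to\infty$ and the ratio of the largest term to this sum stays bounded away from $1$.
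\smallskip

\noindent{\bf C.} Every profile satisfies $A(z)\le e^z$. So $\pi^2/6$ is the smallest possible rate in Theorem~\ref{main}, and it is attained exactly when the neighborhoods span $o(D^2)$ edges. In this case, $\varphi_A(y)$ is the dilogarithm $\sum_{j\ge1}(1-y)^j/j^2$. For the line graph of a $k$-regular graph on $n$ vertices with $k\to\infty$, Theorem~\ref{mgf} reads
$$\E\,y^X=\left(\frac{1+\sqrt y}2+o(1)\right)^n,$$
in agreement with the exact formula of~\cite{Forest} for complete bipartite graphs.
\smallskip

\noindent{\bf D.} Our results give only the leading term of $\log\sigma'(G)$. We do not know the next term, even for the hypercube or for the $n\times n\times n$ array. For shellings, we have not shown that the logarithm of the probability in Theorem~\ref{shell}, divided by $R$, converges. Finding its limit for $d=3$ is the first case of Problem B of~\cite{FHPTZ} that remains open at the exponential scale.

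\end{document}
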